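\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\e{\varepsilon}

\begin{document}

\begin{center}
\begin{LARGE}
The population size needed for a quasispecies:\\[3pt]
the Wright--Fisher model\\[3pt]
on arbitrary fitness landscapes
\end{LARGE}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the equilibrium of the Wright--Fisher model on an arbitrary bounded
fitness landscape, for sequences of length $\ell$ over $\kappa$ letters. Up to
factors polynomial in $\ell$ and in the inverse spectral gap, a population of
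size $\kappa^{\ell/2}$ always reproduces Eigen's quasispecies, and the exponent
$1/2$ cannot be lowered. Smaller populations can behave arbitrarily. With only
two fitness values, the populations of all sizes between $C\ell$ and
$e^{c\ell}$ can be made to follow the orbits of a prescribed map, and
predicting their equilibrium is PSPACE--hard.
\end{abstract}

\section{Introduction}

In Eigen's theory~\cite{Eigen}, an infinite population subject to mutation and
selection converges to a quasispecies, which is the Perron vector of an
explicit matrix. A real population occupies a tiny part of the $\kappa^\ell$
possible sequences, and the relevance of the theory to viruses has been much
debated \cite{HM}, \cite{Domingo}, \cite{Wilke}. A mathematical question lies
behind this debate. How large must a population be for its equilibrium to be
the one predicted by Eigen, and what happens when it is smaller?

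The answer is known for special landscapes. On the sharp peak landscape,
Cerf~\cite{CerfWF} proved that the critical size for the Wright--Fisher model
is proportional to $\ell$, and Dalmau~\cite{DWF} proved that the whole
quasispecies distribution appears above this size. Dalmau~\cite{Dclass}
extended both results to fitness functions which depend only on the distance
to the master sequence and are constant beyond a fixed distance.
Berger~\cite{Berger} obtained an expansion of the error threshold for the Moran
model on the sharp peak. For a general landscape, Dixit, Srivastava and
Vishnoi~\cite{DSV} proved convergence to Eigen's model when the population
grows, the time and the length $\ell$ being fixed. The Wright--Fisher model is
also a Feynman--Kac particle system, and error bounds which are uniform in time
are available for such systems \cite{DelMoral}, \cite{CDM}, \cite{Lyap}. They
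give the rate of convergence for a fixed model, whereas our question concerns
the dependence on $\ell$.

The same particle system is used in physics under the name of diffusion Monte
Carlo, and Nemec~\cite{Nemec} argued that its cost grows exponentially for
large systems. Following an idea of Hastings~\cite{Hastings}, Jarret, Jordan
and Lackey~\cite{JJL} found an obstruction in the discrepancy between the
$L^1$ and $L^2$ norms of the Perron vector. In their example, a spike placed on
top of a smooth landscape remains unseen until the product of the population
size and the running time reaches $\exp(c\sqrt\ell)$.

We show that this discrepancy determines exactly the exponential order of the
population needed at equilibrium in the worst case. Suppose that the spectral
gap is not exponentially small, and let $N$ be the number of sequences whose
fitness is close to the mean fitness or above it. A population of size about
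$\ell\sqrt N$ is then sufficient, whatever the landscape. The square root is
optimal, even among landscapes with a single peak. Thus the population size
which guarantees Eigen's prediction is the square root of the size of the
sequence space.

For smaller populations one could hope for another variational principle.
Indeed, when mutations are rare, a population is approximately described by a
reversible chain and maximises a free fitness \cite{Iwasa}, \cite{SH}, while a
large population on a neutral network is governed by the spectral radius of
the network~\cite{NCH}. We show that, between these two regimes, a population
can carry out any computation. It suffices to replace the master sequence of
the sharp peak landscape by a suitable set of master sequences. The population
can then turn around a cycle in a fixed direction, far away from Eigen's
quasispecies, although the landscape is static and the mutations are
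symmetric. Earlier hardness results concern the search for a local
peak~\cite{Kaz}, or spatially structured populations, for which
PSPACE--hardness was obtained with frequency dependent selection~\cite{ICN}.

The lumping arguments of \cite{CerfWF}, \cite{DWF}, \cite{Dclass} are not
available on a general landscape. We keep from these works the comparison of a
persistence time with a discovery time. Our main tool is the classical
martingale obtained by multiplying the empirical measure by the product of the
past mean fitnesses~\cite{DelMoral}. Bravyi~\cite{Bravyi} used a second moment
computation close to ours for independent branching walkers.

The results are stated in the next section, and the remaining sections contain
their proofs.

\section{Main Results}

\subsection{The Wright--Fisher model}

We fix an alphabet $\cA$ with $\kappa\geq2$ letters and two numbers $a>0$,
$\sigma>1$. The letter $C$ stands for positive constants which depend only on
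$\kappa,a,\sigma$ and may change from line to line. The sequences have length
$\ell\geq 2a$, and the mutation probability per locus is $q=a/\ell$. A
landscape is any function $A:\cA^\ell\to[1,\sigma]$. Denoting by $d_H$ the
Hamming distance, we set
$$M(u,v)=\Big(\frac q{\kappa-1}\Big)^{d_H(u,v)}(1-q)^{\ell-d_H(u,v)}\,,\qquad
Q(u,v)=A(u)M(u,v)\,.$$
Matrices act on functions to their right and on measures to their left.

The population at time $t$ is $X_t\in(\cA^\ell)^m$. Its empirical measure, its
mean fitness and the product of the past mean fitnesses are
$$\eta_t=\frac1m\sum_{i=1}^m\delta_{X_t(i)}\,,\qquad W_t=\eta_t(A)\,,\qquad
\Pi_t=W_0\cdots W_{t-1}\,,$$
with $\Pi_0=1$. Independently of the others, each individual of generation
$t+1$ chooses the parent $i$ with probability $A(X_t(i))/(mW_t)$ and then
mutates according to $M$. We write $\cF_t$ for the history up to time $t$,
genealogy included, and $\mu$ for the invariant probability measure of the
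chain.

Let $\lambda\in[1,\sigma]$ be the Perron eigenvalue of $Q$. Eigen's
quasispecies is the probability measure $\pi$ such that $\pi Q=\lambda\pi$; it
satisfies $\pi(A)=\lambda$. Viewing $A$ as a diagonal matrix, $Q$ has the same
spectrum as the positive semidefinite matrices $A^{1/2}MA^{1/2}$ and
$M^{1/2}AM^{1/2}$. We denote by $\lambda'$ its second largest eigenvalue. The
error in Eigen's prediction is
$$\mathrm{Err}(m)\,=\,\sup_{f:\cA^\ell\to[0,1]}
E_\mu\big|\eta_0(f)-\pi(f)\big|\,.$$

\subsection{Main results}

Let $0<\gamma<1$ and $1\leq N\leq\kappa^\ell$. We say that a landscape is of
type $(\gamma,N)$ if
$$\lambda'\leq(1-\gamma)\lambda\,,\qquad
\mathrm{card}\{\,u:A(u)>(1-\gamma)\lambda\,\}\leq N\,.$$
Every landscape is of type $(\gamma,\kappa^\ell)$ as soon as $\gamma$ does not
exceed its spectral gap $1-\lambda'/\lambda$.

\begin{theorem}\label{upper}
There exists $C$ with the following property. Consider any landscape of type
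$(\gamma,N)$ and set
$$m_0\,=\,\frac{\sqrt N}{\gamma^2}\,\ln\frac{2N}\gamma\,.$$
If $m\geq Cm_0\big(\ell+\ln(1/\gamma)\big)$, then for all
$f:\cA^\ell\to[0,1]$ and $s\in\,]0,1]$,
$$P_\mu\big(|\eta_0(f)-\pi(f)|>s\big)\,\leq\,
C\exp\Big(-\frac{s^2m}{Cm_0\ln(2/s)}\Big)\,.$$
\end{theorem}

\begin{theorem}\label{lower}
Suppose that $\sigma e^{-a}>1$. Let $\nu\in\,]0,1]$ and $0<\e<\nu/2$. There
exist $\gamma,c>0$ such that, for all large $\ell$, there is a landscape of
type $(\gamma,\kappa^{\nu\ell})$ for which
$$\forall\,m\leq\kappa^{(\nu/2-\e)\ell}\qquad \mathrm{Err}(m)\geq c\,.$$
This landscape is a non--increasing function of the distance to a master
sequence.
\end{theorem}

With $\nu=1$, we obtain a square root law for the sequences of landscapes
whose spectral gap is $e^{-o(\ell)}$:

$\bullet$ if $m\geq\kappa^{(1/2+\e)\ell}$, then $\mathrm{Err}(m)\to0$ on all of
them;

$\bullet$ if $m\leq\kappa^{(1/2-\e)\ell}$, this fails on one of them, provided
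that $\sigma e^{-a}>1$.

\noindent
At the other extreme, suppose that one sequence has fitness $\sigma$ and that
the others have arbitrary fitnesses in $[1,\sigma']$, with
$\sigma'<\sigma e^{-a}$. Then $\lambda\geq\sigma(1-q)^\ell$, and
$\lambda'\leq\sigma'$ by interlacing. The landscape is of type $(\gamma,1)$
with $\gamma$ independent of $\ell$, so a population of size $C(\sigma')\ell$
suffices, as on the sharp peak.

We consider next landscapes with values in $\{1,\sigma\}$. The sequences of
fitness $\sigma$ are then called master sequences.

\begin{theorem}\label{univ}
Suppose that $\sigma e^{-a}>1$. There exist an integer $C_0$ and $c>0$ such
that the following holds for all large $\ell$. Let $V$ be a set with at most
$e^{c\ell}$ elements, let $v^*\in V$, and let $F:V\to V$ be a map with no cycle
of length $1$ or $2$. There exist a landscape with values in $\{1,\sigma\}$ and
disjoint regions $\cR_v\subset\cA^\ell$, $v\in V$, each containing master
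sequences, such that for every $m\in[C_0\ell,e^{c\ell}]$:

{\rm(i)} We have $\pi(\cR_{v^*})\geq1-e^{-c\ell}$ and
$\lambda'\leq(1-q/2)\lambda$.

{\rm(ii)} Let $X_0$ consist of copies of a master sequence of $\cR_v$. With
probability at least $1-e^{-c\ell}$, there are times $0=\tau_0<\tau_1<\cdots$
such that, for all $i\leq e^{c\ell}$, the whole population lies in
$\cR_{F^i(v)}$ at time $\tau_i$, and no region other than $\cR_{F^i(v)}$ and
$\cR_{F^{i+1}(v)}$ is visited between $\tau_i$ and $\tau_{i+1}$.

{\rm(iii)} With $\mu$--probability at least $1-e^{-c\ell}$, the whole
population lies in the regions indexed by the periodic points of $F$.
\end{theorem}

The condition on the cycles is harmless, since any map $F$ can be replaced by
$(v,i)\mapsto(F(v),i+1)$ on $V\times\mathbb Z/3\mathbb Z$. The point $v^*$ is
unrelated to $F$. If it is not periodic, the finite population and Eigen's
quasispecies live on disjoint sets for all the sizes $m$ above, while
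theorem~\ref{upper} shows that they agree when $m\geq C\ell^4\kappa^{\ell/2}$.

\begin{corollary}\label{pspace}
Suppose that $\sigma e^{-a}>1$ and let $m=C_0\ell$. Given Boolean circuits
describing the set of master sequences and a set $S\subset\cA^\ell$, it is
PSPACE--hard to distinguish $E_\mu\,\eta_0(S)\geq2/3$ from
$E_\mu\,\eta_0(S)\leq1/3$.
\end{corollary}

\subsection{Sketch of proof}

The matrix $Q/\lambda$ has bounded powers in $L^2$, but in $L^1$ it can amplify
the descent of one individual by a large factor $K$, at most of order
$\sqrt N/\gamma$. In section~\ref{secup} we prove an estimate which is linear
in $K$. We find a set of populations, defined by one linear inequality, whose
persistence time is exponential in $m/(KT)$, where $T$ is a relaxation time.
Its discovery time is only exponential in $\ell$.

In section~\ref{seclow} we build a landscape on which the amplification does
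reach $\sqrt N$. The mean fitness cannot be close to $\lambda$ unless the
master sequence is often present. If it is present and the mean fitness stays
close to $\lambda$, its descendants soon outnumber the whole population, which
is absurd.

In section~\ref{secuniv} the master sequences form small and distant islands,
which are Hamming balls or subcubes. At equilibrium, a ball sustains a lower
mean fitness than a cube, and a small cube sustains a lower one than a large
cube. However, a family born at the centre of a ball suffers no loss from
mutations until it reaches the boundary. In a finite population, this leaves it
enough time to eliminate the residents of any cube. So the small cube invades
the ball, the large cube invades the small one, and the ball invades the large
cube. The population moves to the nearest island able to invade it, and we
place the islands according to $F$.

The proofs are completed in section~\ref{synth}. Apart from the notation of
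the present section, each of sections~\ref{secup}, \ref{seclow},
\ref{secuniv} has its own notation. A property holds asymptotically if it holds
for $\ell$ large enough, uniformly in the admissible values of $m$.

\subsection{Lineages}

The lineage of an individual of generation $t$ is the list $(u_0,\dots,u_t)$ of
the sequences of its ancestors, itself included. An individual of type $u$ at
time $s$ has on average $Q(u,v)/W_s$ children of type $v$. Hence, if
$n(u_0,\dots,u_t)$ is the number of individuals having a given lineage,
\begin{equation}\label{first}
E\big(\Pi_t\,n(u_0,\dots,u_t)\,\big|\,\cF_0\big)\,=\,
m\,\eta_0(u_0)\,Q(u_0,u_1)\cdots Q(u_{t-1},u_t)\,.
\end{equation}
The next lemma allows us to steer one lineage without disturbing the others.

\begin{lemma}\label{guide}
Suppose that $m\geq2\sigma$ and $1\leq D\leq\min(t,\ell)$. Mark an individual
of $X_0$ within distance $D$ of a sequence $v$. Let $\mathcal D$ be the event
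that it has exactly one descendant in each of the generations $1,\dots,t$, the
last one being of type $v$. For any event $\mathcal E$ concerning the other
$m-1$ individuals up to time $t$,
$$P(\mathcal D\cap\mathcal E)\,\geq\,e^{-Ct}(D/\ell)^D\,P'(\mathcal E)\,,$$
where $P'$ is the law of the model with $m-1$ individuals.
\end{lemma}

\begin{proof}
A given individual is chosen as a parent with a probability between
$1/(\sigma m)$ and $\sigma/m$. So it has exactly one child with probability at
least $e^{-2\sigma}/\sigma$, whatever the population. Given this, the other
individuals perform a transition of the model of size $m-1$. The child is an
exact copy with probability $(1-q)^\ell\geq e^{-2a}$. If the parent is at
distance $i\geq1$ from $v$, the child is at distance $i-1$ with probability at
least $iqe^{-2a}/\kappa$. We move one step closer at each generation until $v$
is reached, and we make exact copies afterwards. We conclude by noting that
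$j!/\ell^j\geq D!/\ell^D\geq(D/e\ell)^D$ for $j\leq D$.
\end{proof}

\section{Large populations}\label{secup}

Let $R=Q/\lambda$ and let $h>0$ satisfy $Rh=h$ and $\pi(h)=1$. We set
$$\Delta(t)\,=\,\max_u\sum_v\big|R^t(u,v)-h(u)\pi(v)\big|\,.$$
Let $K\geq1$ and the integer $T\geq1$ be such that
\begin{equation}\label{KT}
\forall t\geq0\quad R^t1\leq K\,,\qquad\qquad
\forall t\geq T\quad\Delta(t)\leq1/2\,.
\end{equation}
Then $h\leq K$. Since $\Delta$ is submultiplicative, we have
$\Delta(t)\leq2^{-\lfloor t/T\rfloor}$ for $t\geq T$. The goal of this section
is the following estimate.

\begin{proposition}\label{general}
There exists $C$ such that, if $m\geq CKT(\ell+\ln(KT))$, then for all
$f:\cA^\ell\to[0,1]$ and $s\in\,]0,1]$,
$$P_\mu\big(|\eta_0(f)-\pi(f)|>s\big)\,\leq\,
C\exp\Big(-\frac{s^2m}{CKT\ln(2/s)}\Big)\,.$$
\end{proposition}

\subsection{Martingale estimates}

Let $Z_t=\Pi_t/\lambda^t$ and $Y_t=Z_t\eta_t$. The variable $Z_t=Y_{t-1}(R1)$
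is $\cF_{t-1}$--measurable. Given $\cF_{t-1}$, the individuals of generation
$t$ are independent with law $Y_{t-1}R/Z_t$. So, for $0\leq g\leq K$,
$$D_t(g)\,=\,Y_t(g)-Y_{t-1}(Rg)$$
is a sum of $m$ conditionally independent centred terms, each bounded by
$KZ_t/m$, and
\begin{equation}\label{var}
E\big(D_t(g)^2\,\big|\,\cF_{t-1}\big)\,\leq\,\frac Km\,Z_t\,Y_{t-1}(Rg)\,.
\end{equation}
We use Freedman's inequality~\cite{Freedman}: a martingale with increments
bounded by $b$ and predictable quadratic variation bounded by $v$ deviates by
$x$ from its initial value with probability at most $2\exp(-x^2/(2v+2bx))$.

\begin{lemma}\label{conc}
Let $n\geq1$, $H>0$, and let $g$ satisfy $0\leq R^jg\leq K$ for all $j\geq0$.
Suppose that
$$\frac1n\sum_{j=1}^n\eta_0(R^j1)\leq8H\,,\qquad\eta_0(R^ng)\leq8H\,.$$
Then, for $s\in\,]0,1]$,
$$P\big(|Y_n(g)-\eta_0(R^ng)|>sH\big)\,\leq\,
4\exp\Big(-\frac{s^2m}{200Kn}\Big)\,.$$
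\end{lemma}

\begin{proof}
For $0\leq t\leq n$, we consider the two martingales
$$U_t=Y_t(R^{n-t}g)\,,\qquad U'_t=\frac1nE(Z_1+\cdots+Z_n\,|\,\cF_t)\,.$$
They start below $8H$. Their increments are $D_t(R^{n-t}g)$ and $D_t(g_t)$,
where
$$g_t=\frac1n\sum_{j=0}^{n-t}R^j1\leq K\,,\qquad Y_{t-1}(Rg_t)\leq U'_{t-1}\,.$$
We stop both at the first generation at which one of them has moved by more
than $sH$. If this has not happened by time $t-1$, then $U_{t-1},U'_{t-1}\leq9H$
and
$$Z_1+\cdots+Z_t\,\leq\,nU'_{t-1}\,\leq\,9nH\,.$$
Let us reveal the individuals one at a time. The stopped martingales have
increments bounded by $9nHK/m$. By~\eqref{var}, their predictable quadratic
variations are at most $81nH^2K/m$. We apply Freedman's inequality to each of
them.
\end{proof}

\subsection{Persistence and discovery}

We define a function $\varphi$ and a set of populations $\cG$ by
$$\varphi=\frac12\Big(1+\frac1{4T}\sum_{j=1}^{4T}R^j1\Big)\,,\qquad
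\cG=\big\{\,\eta(\varphi)\leq4\eta(h)\,\big\}\,,$$
where $\eta$ is the empirical measure of the population. For $t\geq T$ we have
$|R^t\varphi-h|\leq2^{-\lfloor t/T\rfloor}$. Suppose that $X_0\in\cG$ and put
$H=\eta_0(h)$. Then $H\geq1/8$, and $\eta_0(R^j1)\leq H+1/16\leq3H/2$ for
$j\geq4T$. Therefore
\begin{equation}\label{avg}
\forall n\geq4T\qquad\frac1n\sum_{j=1}^n\eta_0(R^j1)\leq8H\,.
\end{equation}

\begin{lemma}\label{stay}
If $X_0\in\cG$, then $P(X_{4T}\notin\cG)\leq8\exp(-m/(3200KT))$.
\end{lemma}

\begin{proof}
We have $\eta_0(R^{4T}\varphi)\leq3H/2$. We apply lemma~\ref{conc} to $h$ and
to $\varphi$, with $n=4T$ and $s=1/2$. Outside the two exceptional events,
$Y_{4T}(h)\geq H/2$ and $Y_{4T}(\varphi)\leq2H$.
\end{proof}

\begin{lemma}\label{enter}
Let $m\geq2$ and $n=T\lceil\log_2m\rceil$. If $m\geq2Kn$ and
$\eta_0(h)\geq1/m$, then $P(X_n\in\cG)\geq1/(8m^6)$.
\end{lemma}

\begin{proof}
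We have $EY_n(h)=\eta_0(h)$ and $EY_n(\varphi)\leq\eta_0(h)+1/m\leq2\eta_0(h)$.
Outside $\cG$ we have $Y_n(h)\leq Y_n(\varphi)/4$, so
$$E\big(Y_n(h)1_{X_n\in\cG}\big)\,\geq\,\eta_0(h)/2\,\geq\,1/(2m)\,.$$
Next, $Z_t=\eta_0(R^t1)+\sum_{j=1}^tD_j(R^{t-j}1)$. Since $Z_j$ is
$\cF_{j-1}$--measurable, \eqref{var} yields
$$E(Z_t^2)\,\leq\,K^2+\frac Km\sum_{j=1}^tE(Z_jZ_t)\,.$$
Taking the maximum over $t\leq n$, we get $E(Z_n^2)\leq2K^2$, and thus
$E(Y_n(h)^2)\leq2K^4\leq2m^4$. The Cauchy--Schwarz inequality gives the result.
\end{proof}

\subsection{Bounds on the invariant measure}

We now prove proposition~\ref{general}. If $C$ is large enough, its hypothesis
makes $m/(KT)$ larger than any prescribed multiple of $\ell+\ln m$. There is a
sequence $v$ with $h(v)\geq1$. By lemma~\ref{guide}, it is present at time
$\ell$ with probability at least $e^{-C\ell}$, whatever $X_0$. Let $t$ be the
least multiple of $4T$ exceeding $\ell+T\lceil\log_2m\rceil$. By
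lemma~\ref{enter} and the Markov property,
$P(X_t\in\cG)\geq e^{-C\ell}/(8m^6)$ for every starting population.
Stationarity and lemma~\ref{stay} give
$$P_\mu(X_0\notin\cG,X_t\in\cG)=P_\mu(X_0\in\cG,X_t\notin\cG)
\leq\frac{2t}T\exp\Big(-\frac m{3200KT}\Big)\,.$$
It follows that $\mu(\cG^c)\leq\exp(-m/(6400KT))$.

Suppose that $X_0\in\cG$ and let $n=T\lceil\log_2(64/s)\rceil$, so that
$\Delta(n)\leq sH/8$. Thanks to~\eqref{avg}, we can apply lemma~\ref{conc} to
$f$ and to $1$, with $s/8$ in place of $s$. Outside the exceptional events,
$$|Y_n(f)-H\pi(f)|\leq sH/4\,,\qquad|Z_n-H|\leq sH/4\,,$$
whence $|\eta_n(f)-\pi(f)|\leq s$. Under $P_\mu$, the measures $\eta_n$ and
$\eta_0$ have the same law, and the proposition follows.\qed

\begin{lemma}\label{spec}
For a landscape of type $(\gamma,N)$, condition~\eqref{KT} holds with
$$K=\sigma^{3/2}\sqrt N/\gamma\,,\qquad T=\lceil(2/\gamma)\ln(4eK)\rceil\,.$$
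\end{lemma}

\begin{proof}
Since $A^{-1/2}RA^{1/2}$ is symmetric, we have, for the norms associated with
the counting measure,
$$|R^t(u,\cdot)|_2\leq\sqrt\sigma\,,\qquad
|R^t(u,\cdot)-h(u)\pi|_2\leq\sqrt\sigma\,(1-\gamma)^t\,.$$
For any signed measure $\omega$,
$$|\omega R|_1\,\leq\,\sum_v|\omega(v)|\frac{A(v)}\lambda\,\leq\,
(1-\gamma)|\omega|_1+\sigma\sqrt N\,|\omega|_2\,.$$
With $\omega=R^t(u,\cdot)$, we get $R^t1\leq K$ by induction. With
$\omega=R^t(u,\cdot)-h(u)\pi$, and since $\Delta(0)\leq2K$, we get
$$\Delta(t)\leq2K(1-\gamma)^t+t\gamma K(1-\gamma)^{t-1}
\leq2eKe^{-\gamma t/2}\,.\qedhere$$
\end{proof}

\section{A landscape with maximal amplification}\label{seclow}

In this section $\nu$ and $\e$ are as in theorem~\ref{lower}, and the constants
may depend on them.

\subsection{The landscape}

We fix a sequence $w^*$ and we denote by $H_i$ the set of the sequences at
distance $i$ from $w^*$. For $x\in[0,1]$, let
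$$a_+(x)=a(1-x)\,,\qquad a_-(x)=ax/(\kappa-1)\,,$$
and let $P_x$ be the law of the difference of two independent Poisson variables
with these means. For $0<x<1$, in terms of the modified Bessel functions,
$$P_x(k)=e^{-a_+-a_-}(a_+/a_-)^{k/2}I_k\big(2\sqrt{a_+a_-}\big)\,.$$
For $u\in H_i$, the quantity $M(u,H_j)$ depends only on $i,j$; we call it
$M_H(i,j)$. By the Poisson approximation of the binomial law,
\begin{equation}\label{poisson}
|M_H(i,i+k)-P_{i/\ell}(k)|\leq a^2/\ell\,,\qquad
M_H(i,i+k)\leq a^{|k|}/|k|!\,.
\end{equation}
Let $S(x)=x\ln(\kappa-1)-x\ln x-(1-x)\ln(1-x)$, and let
$\bar x\in\,]0,1-1/\kappa]$ solve $S(\bar x)=\nu\ln\kappa$. A Hamming ball of
radius $\bar x\ell$ contains at most $\kappa^{\nu\ell}$ sequences. We set
$$g(x)=\exp\Big(\big(\sqrt{a_+(x)}-\sqrt{a_-(x)}\,\big)^2\Big)
\quad\text{if }x\leq\bar x\,,\qquad g(x)=1\quad\text{if }x>\bar x\,.$$
This function is non--increasing and $g(0)=e^a$. On $[0,\bar x]$, it
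compensates exactly the mutational loss in the maximum principle of Hermisson,
Redner, Wagner and Baake~\cite{HRWB}. Let $A^\circ=g(i/\ell)$ on $H_i$. As
in~\cite{JJL}, we add a spike: our landscape $A$ is equal to $A^\circ$, except
that
$$A(w^*)=e^{a+\beta}\,.$$
The number $\beta\in\,]0,\ln\sigma-a]$ will be chosen below.

\begin{lemma}\label{eig}
The Perron eigenvalue $\lambda^\circ$ of $A^\circ M$ tends to $1$. Moreover
$\lambda\to e^\beta$ and $\lambda'\leq\lambda^\circ$.
\end{lemma}

\begin{proof}
We have $\lambda^\circ\geq1$. The matrix $M_H$ is reversible, so
$\lambda^\circ$ is the Perron eigenvalue of the matrix
$g(i/\ell)\sqrt{M_H(i,j)M_H(j,i)}$. By~\eqref{poisson}, uniformly in
$x=i/\ell$, the sum of its row $i$ is at most
$$g(x)\sum_{k\in\mathbb Z}\sqrt{P_x(k)P_x(-k)}+o(1)
=g(x)e^{-(\sqrt{a_+}-\sqrt{a_-})^2}+o(1)\leq1+o(1)\,.$$
Next, $e^{a+\beta}(1-q)^\ell\leq\lambda\leq e^\beta\lambda^\circ$. Finally,
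$M^{1/2}(A-A^\circ)M^{1/2}$ has rank one, so $\lambda'\leq\lambda^\circ$ by
interlacing.
\end{proof}

Thus $A$ is asymptotically of type $(1-e^{-\beta/2},\kappa^{\nu\ell})$.

\subsection{The descent of a master sequence}

We follow the descendants of $w^*$ which advance by $k$ classes every $b=k^2$
generations. For $u\in H_{jk}$, we put $\Gamma_j=Q^b(u,H_{(j+1)k})$.

\begin{lemma}\label{gain}
There exists an integer $k$, independent of $\beta$, such that asymptotically,
for some $J\leq\ell/k$,
$$\forall j<J\quad\Gamma_j\geq2\,,\qquad\qquad
\Gamma_0\cdots\Gamma_{J-1}\geq\kappa^{(\nu-\e)\ell/2}\,.$$
\end{lemma}

\begin{proof}
The derivative $S'=\ln(a_+/a_-)$ is positive on $]0,\bar x[$. We choose
$0<\xi<\bar x/2$ such that $S(\bar x-\xi)-S(\xi)>(\nu-\e/2)\ln\kappa$, and we
take $J=\lfloor(\bar x-\xi)\ell/k\rfloor$. For $k$ fixed, \eqref{poisson} and
the inequality $A\geq A^\circ$ give $\Gamma_j\geq G(jk/\ell)-o(1)$, uniformly
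in $j<J$, where
$$G(x)=g(x)^bP_x^{*b}(k)=(2ba_+)^k\,y^{-k}e^{-y}I_k(y)\,,\qquad
y=2b\sqrt{a_+a_-}\,.$$
The number $e^{-y}I_k(y)$ is the probability that a simple random walk in
continuous time is at $k$ at time $y$. For $x\in[\xi,\bar x-\xi]$, the ratio
$y/k^2$ stays in a compact subset of $]0,+\infty[$. By the local limit theorem,
there is $c_\xi>0$ such that, for $k$ large,
$$\forall x\in[\xi,\bar x-\xi]\qquad G(x)\geq\frac{c_\xi}k\,e^{kS'(x)/2}\,.$$
On $[0,\xi]$, the function $a_+$ decreases and $y$ increases. Moreover
$y^{-k}e^{-y}I_k(y)$ is proportional to
$\int_{-1}^1e^{-y(1-t)}(1-t^2)^{k-1/2}\,dt$, which decreases in $y$. So
$G\geq G(\xi)$ on $[0,\xi]$. We choose $k$ so large that $G\geq3$ on
$[0,\bar x-\xi]$ and $k^{-1}\ln(k/c_\xi)\leq(\e/8)\ln\kappa$. The bound on the
product follows by the convergence of Riemann sums.
\end{proof}

We fix this $k$, and we take $\beta$ so small that $e^{2\beta b}\leq3/2$ and
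$2\beta k\leq(\e/4)\ln\kappa$.

\begin{proposition}\label{burst}
There exists $c_1>0$ such that asymptotically, if
$m\leq\kappa^{(\nu/2-\e)\ell}$ and $X_0$ contains $w^*$, then
$$P\big(\exists\,t\geq1\quad\Pi_t>e^{2\beta t}\big)\,\geq\,c_1\,.$$
\end{proposition}

\begin{proof}
We choose one copy of $w^*$ in $X_0$ and we set $n=Jb\leq k\ell$. An individual
of generation $t\leq n$ is marked if it descends from this copy and its lineage
is in $H_{jk}$ at each time $jb\leq t$. For $jb<t\leq(j+1)b$, let
$$g_t(u)=\frac{Q^{(j+1)b-t}(u,H_{(j+1)k})}{\Gamma_0\cdots\Gamma_j}\,,\qquad
U_t=\Pi_t\sum_{i\text{ marked}}g_t(X_t(i))\,.$$
With $U_0=1$, this defines a martingale. We have $g_t\leq\sigma^b2^{-t/b}$.
Given $\cF_{t-1}$, the variable $U_t$ is a sum of independent non--negative
terms bounded by $\Pi_t\sigma^b2^{-t/b}$. Hence
$$\mathrm{Var}(U_t\,|\,\cF_{t-1})\leq\Pi_t\,\sigma^b2^{-t/b}\,U_{t-1}\,.$$
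Let $\zeta$ be the first $t\geq0$ such that $\Pi_{t+1}>e^{2\beta(t+1)}$. This is
a stopping time, and
$$\mathrm{Var}(U_{n\wedge\zeta})\leq\sigma^b\sum_{t\geq1}(3/4)^{t/b}\,.$$
This bound does not depend on $\ell$ or $m$. By the Paley--Zygmund inequality,
$P(U_{n\wedge\zeta}\geq1/2)\geq c_1$ for some $c_1>0$. On the event
$\{\zeta\geq n\}$, however,
$$U_n\leq\frac{e^{2\beta n}\,m}{\Gamma_0\cdots\Gamma_{J-1}}
\leq\kappa^{-\e\ell/4}<\frac12\,.$$
Therefore $P(\zeta<n)\geq c_1$.
\end{proof}

\section{Landscapes with many master sequences}\label{secuniv}

Let $V,F,v^*$ be as in theorem~\ref{univ}. We fix $\rho>0$ such that
$1+(\sigma-1)\rho<\sigma e^{-a}$ and we put $w=1+(\sigma-1)\rho/2$. The
construction depends on a small number $\delta$, the inverse of an integer,
through the scales
$$d=\lfloor\delta\ell\rfloor\,,\qquad k=\lfloor\delta^2\ell\rfloor\,,\qquad
n=\lfloor\delta^3\ell\rfloor\,,\qquad r=\lfloor\delta^7\ell\rfloor\,,$$
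$$c=\delta^8\,,\qquad z=\delta^3\,,\qquad p=\delta^d\,,\qquad
t_0=\lfloor e^d\rfloor\,.$$
The constants $C$ do not depend on $\delta$. All the statements of this section
hold for $\delta$ small enough, then $C_0$ large enough, then $\ell$ large
enough, uniformly in $V,F,v^*$ and $m\in[C_0\ell,e^{c\ell}]$. In particular,
$m$, $t_0$, $\mathrm{card}\,V$ and the factors $e^{Cd}$ are smaller than any
prescribed negative power of $p$, and $e^{-\ell}\leq p^7$.

\subsection{The islands}\label{islands}

Let $b=4^{20000}$. At most $2^{-d}b^d$ words of $\{1,\dots,b\}^d$ agree with a
given word in more than $d/20000$ positions. A greedy choice thus produces
$2^d$ words, any two of which agree in at most $d/20000$ positions. In
particular, we can choose words $\chi(v)$, $v\in V$, any two of which agree in
at most $10^{-4}d$ positions. We identify a word with its graph, a subset of
size $d$ of a set of size $bd$.

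We fix two letters $0,1\in\cA$ and we divide the first $6bd$ loci into six
blocks of length $bd$. Let $y\in\{0,\dots,6\}^V$ have at most two non--zero
coordinates. We define the sequence $\iota(y)$ by writing $1$ in block $i$ on
the union of the sets $\chi(v)$ with $y_v\geq i$, and $0$ at all the other
loci. When two such sequences are compared, at most four words are involved in
each block, so
\begin{equation}\label{embed}
(1-3\cdot10^{-4})\,d\,|y-y'|_1\,\leq\,d_H(\iota(y),\iota(y'))\,\leq\,
d\,|y-y'|_1\,.
\end{equation}
With each label $v\in V$ we associate three islands $B_v,L_v,U_v$. An island
$I$ has a position $y_I$, a rank, a successor $I^+$, and a step length
$s(I)=|y_I-y_{I^+}|_1$:
$$\begin{array}{c|c|c|c|c}
I&y_I&\text{rank}&I^+&s(I)\\\hline
B_v&6e_v&0&L_v&4\\
L_v&6e_v+4e_{F(v)}&1&U_v&3\\
U_v&5e_v+6e_{F(v)}&2\ \ (3\text{ if }v=v^*)&B_{F(v)}&5
\end{array}$$
Here $(e_v)_{v\in V}$ is the canonical basis. The centre of $I$ is
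$\iota(y_I)$. An island of rank $0$ is the Hamming ball of radius $r$ around
its centre. An island of rank $j\geq1$ is the cube of the sequences which agree
with its centre outside the last $jk$ loci. The set $\cM$ of the master
sequences is the union of all the islands.

The neighbourhood $\widehat I$ of $I$ is the ball of radius $4k$ around its
centre. It contains all the sequences within distance $k$ of $I$. We set
$$\cR_v=\widehat B_v\cup\widehat L_v\cup\widehat U_v\,.$$
We endow the set of the islands with the metric $D(I,J)=\min(|y_I-y_J|_1,6)$.
Since $F$ has no cycle of length $1$ or $2$, the only pairs of distinct islands
with $D<6$ are the pairs $\{I,I^+\}$. Indeed, $|y_I-y_J|_1$ is $7$ for the pair
$\{B_v,U_v\}$, it is $8$ for $\{L_v,B_{F(v)}\}$, it is $9$ for
$\{U_v,L_{F(v)}\}$, and it is at least $10$ for the remaining pairs.
Consequently, $D\geq3$ for distinct islands, and
\begin{equation}\label{geom}
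\begin{gathered}
D(I,J)\geq s(I)+1\quad\text{for all }J\notin\{I,I^+\}\,,\\
\text{except when }(I,J)=(U_v,L_v)\text{ for some }v\,.
\end{gathered}
\end{equation}
By~\eqref{embed}, the Hamming distance between $\widehat I$ and $\widehat J$ is
at least $0.999\,D(I,J)\,d$. In particular, the neighbourhoods are disjoint.

\subsection{Linear estimates}

Let $\lambda_j=\sigma(1-q)^{\ell-jk}$. If $u$ belongs to an island $I$ of rank
$j$, then $Q(u,I)\geq\lambda_j$, with equality when $I$ is a cube. We have
$\lambda_j\to\sigma e^{-a+ja\delta^2}$. Setting
$\bar\lambda_j=\lambda_j+5\sigma z$, we get
\begin{equation}\label{ratio}
\bar\lambda_{j-1}/\lambda_j\leq e^{-a\delta^2/2}\,,\qquad1\leq j\leq3\,.
\end{equation}
For a family $\cJ$ of islands, let $Q_\cJ$ be the matrix $Q$ of the landscape
whose only master sequences are those of the islands of $\cJ$.

\begin{lemma}\label{growth}
If the islands of $\cJ$ have rank at most $j$, then
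$Q_\cJ^t1\leq2z^{-r-1}\bar\lambda_j^t$ for all $t$. If $\cJ$ contains no ball,
the factor $z^{-r}$ can be omitted.
\end{lemma}

\begin{proof}
For a cube $I$, let $\phi_I=1_I$. For a ball $I$ with centre $o$, let
$\phi_I(u)=z^{d_H(u,o)-r}1_I(u)$. We claim that, for $I\in\cJ$,
$$M\phi_I\leq(\lambda_j/\sigma+3z)\phi_I\ \text{ on }I\,,\qquad
M\phi_I\leq2z^2\ \text{ outside }I\,.$$
For a cube this is clear, since $M(u,I)\leq q$ when $u\notin I$. Let $I$ be a
ball, and note that $(r+1)q\leq z^2$. If $u\in I$, we distinguish according to
the number $i$ of mutations at the loci where $u$ differs from $o$. When $i=0$,
any other mutation multiplies $\phi_I$ by at most $z$. Thus
$$\frac{M\phi_I(u)}{\phi_I(u)}\leq(1-q)^\ell+z+\sum_{i\geq1}(rq/z)^i
\leq(1-q)^\ell+3z\,.$$
If $u\notin I$, we fix $r+1$ loci where $u$ differs from $o$. At least $i+1$ of
them must mutate for the child to be at distance $r-i$ from $o$. So
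$M\phi_I(u)\leq\sum_{i\geq0}z^{-i}z^{2(i+1)}\leq2z^2$, and the claim is proved.

Let $\phi=z+\sum_{I\in\cJ}\phi_I$. At most one island lies within distance $d$
of a given sequence $u$. The others contribute at most $z^{-r}a^d/d!=o(1)$ to
$M\phi(u)$. Since $\phi_I\geq1$ on $I$, we get $Q_\cJ\phi\leq\bar\lambda_j\phi$
on the islands of $\cJ$. Elsewhere,
$Q_\cJ\phi\leq z+3z^2\leq\lambda_0\phi$. We iterate these inequalities. We have
$z\leq\phi\leq2z^{-r}$, and $\phi\leq2$ when there is no ball, so the result
follows.
\end{proof}

\begin{lemma}\label{green}
Let $G=\sum_{t\geq0}w^{-t}M^t$. For distinct islands $I,J$ and
$u\in\widehat I$, we have $G(u,\widehat J)\leq p^{0.998D(I,J)}$.
\end{lemma}

\begin{proof}
Let $s=\lceil0.999D(I,J)d\rceil\leq6d$. A sequence $v\in\widehat J$ differs from
$u$ in at least $s$ loci, so $M^t(u,v)\leq(tq)^s$. Since
$t^sw^{-t/2}\leq(Cs)^s$, we get $G(u,v)\leq C(C\delta)^s$. Moreover
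$\mathrm{card}\,\widehat J\leq(e\kappa\ell/4k)^{4k}\leq e^d$.
\end{proof}

Lineages move little in a short time. Indeed,
\begin{equation}\label{slow}
\sigma^nP\big(\mathrm{Bin}(n\ell,q)>k\big)\leq\sigma^n(ean/k)^k\leq e^{-2k}\,.
\end{equation}
By~\eqref{first}, for $t\leq n$, the probability that some lineage leading to
generation $t$ carries more than $k$ mutations is at most $e^{-k}$.

\subsection{Discoveries and invasions}

If the proportion of master sequences is $x$, its conditional mean in the next
generation is at least $\lambda_0x/(1+(\sigma-1)x)$. Let
$\rho'\in\{\rho/2,\rho\}$. By the choice of $\rho$ and Hoeffding's inequality,
\begin{equation}\label{persist}
\eta_0(\cM)\geq\rho'\quad\Longrightarrow\quad
P\big(\exists\,t\leq t_0\quad\eta_t(\cM)<\rho'\big)\leq e^{-m/C}\leq e^{-\ell}\,.
\end{equation}
A set of sequences is visited at time $t$ if it contains an individual of
$X_t$. The bound~\eqref{persist} and the next lemma hold also for a population
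of size $m-1$, with the same proofs.

\begin{lemma}\label{hit}
Suppose that $\eta_0(\cM)\geq\rho/2$ and that $X_0$ lies in the neighbourhoods
of the islands of a family $\cJ$. Let $s\in\{3,4,5,6\}$. The probability that
some $\widehat J$ with $D(\cJ,J)\geq s$ is visited by time $t_0$ is at most
$p^{s-0.019}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the minimum of $t_0$ and the first time that
$\eta_t(\cM)<\rho/2$. For $J\notin\cJ$, let $h_J$ be the probability that
$\widehat J$ is visited by time $\zeta$. For $J\in\cJ$, let $h_J=1$. We fix
$J\notin\cJ$ and we set $\Sigma_t=\sum_iG(X_t(i),\widehat J)$. This sum is at
least $1$ when $\widehat J$ is visited. Before this visit and before $\zeta$,
the inequalities $W_t\geq w$ and $MG\leq wG$ give
\begin{align*}
E(\Sigma_{t+1}\,|\,\cF_t)&\leq\sum_iA(X_t(i))\,G(X_t(i),\widehat J)\\
&\leq\Sigma_t+\sigma m\sum_{I\neq J}1_{\{\eta_t(I)>0\}}\,p^{0.998D(I,J)}\,.
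\end{align*}
We bound $\Sigma_0$ by lemma~\ref{green} as well. Optional stopping yields
$$h_J\,\leq\,2\sigma mt_0\sum_{I\neq J}h_I\,p^{0.998D(I,J)}\,.$$
Let $h^*$ be the maximum of $h_I\,p^{-0.997D(\cJ,I)}$ over all the islands. By
the triangle inequality, for $J\notin\cJ$,
$$h_J\,p^{-0.997D(\cJ,J)}\,\leq\,
6\sigma mt_0\,(\mathrm{card}\,V)\,p^{0.003}\,h^*\,\leq\,h^*/2\,.$$
The maximum is therefore attained in $\cJ$, and $h^*=1$. We sum over $J$ and we
use~\eqref{persist}.
\end{proof}

\begin{lemma}\label{invade}
Each of the following events has probability at least $e^{-Cn}$, whatever the
rest of the initial population.

{\rm(a)} If $X_0$ visits an island of rank $j$: every lineage leading to
generation $n$ passes through an island of rank at least $j$ and carries at
most $k$ mutations.

{\rm(b)} If $X_0$ contains the centre of a ball: every lineage leading to
generation $r$ passes through a ball and carries at most $k$ mutations.

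{\rm(c)} If $X_0$ visits $\cM$: there is $t<n$ such that $\eta_t(\cM)\geq\rho$.
\end{lemma}

\begin{proof}
Consider sets $S_0,\dots,S_t\subset S$ and a number $\theta\geq1$ such that
$X_0$ visits $S_0$ and $Q(u,S_{i+1})\geq\theta$ for $u\in S_i$. Let $N_i$ be the
number of individuals of $X_i$ in $S_i$. We define a law $P^*$ step by step, by
conditioning each transition on the event
$$N_{i+1}\geq E(N_{i+1}\,|\,\cF_i)\,.$$
The right--hand side is at least $\theta N_i/W_i$. So, $P^*$--almost surely,
all the $N_i$ are positive and
\begin{equation}\label{forced}
\Pi_t\geq\theta^t/m\,.
\end{equation}
A binomial variable with mean at least $1/\sigma$ is at least equal to its mean
with probability $1/(4\sigma)$ or more. This is elementary when the mean is at
most $1$, and otherwise the probability exceeds $1/4$~\cite{GM}. Therefore
$P\geq(4\sigma)^{-t}P^*$ on $\cF_t$.

Given $\cF_i$ and $N_{i+1}$, the parents and the types of the children born
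outside $S_{i+1}$ have the same law under $P$ and $P^*$. Under $P^*$, the number
of these children is at most its conditional mean under $P$. Hence, for the
lineages avoiding $S$, formula~\eqref{first} remains true under $P^*$ as an
upper bound. Suppose that $S$ is a union of islands, and let $\cJ$ be the
family of the other islands. Using~\eqref{forced}, we get
\begin{equation}\label{avoid}
P^*\big(\text{some lineage of generation $t$ avoids }S\big)\leq
m^2\theta^{-t}\max Q_\cJ^t1\,.
\end{equation}

For (a), we take $t=n$ and $\theta=\lambda_j$. All the $S_i$ are equal to the
visited island, and $S$ is the union of the islands of rank at least $j$. If
$j=0$, the bound~\eqref{avoid} is $m^2\lambda_0^{-n}$. If $j\geq1$, it is at
most $2m^2z^{-r-1}e^{-a\delta^2n/2}$, by lemma~\ref{growth} and~\eqref{ratio}.

For (b), we take $t=r$. The set $S_i$ is the ball of radius $i$ around the
given centre, and $S$ is the union of the islands of rank $0$. Allowing at most
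one mutation per generation, we can take $\theta=\sigma(1+a)e^{-a}-o(1)$, so
that $\bar\lambda_3/\theta\leq(1+a)^{-1/2}$. The bound~\eqref{avoid} is at most
$2m^2z^{-1}(1+a)^{-r/2}$.

By the choice of the scales, all these bounds tend to $0$. Thanks
to~\eqref{slow}, the events in (a) and (b) have probability at least
$\frac12(4\sigma)^{-n}-e^{-k}\geq e^{-Cn}$. Finally, in the setting of (a),
\eqref{forced} implies that $W_i\geq\lambda_0m^{-1/n}\geq1+(\sigma-1)\rho$ for
some $i<n$. This proves (c).
\end{proof}

\subsection{The chain of the settled populations}

A population is settled if its proportion of master sequences is at least
$\rho$ and all its individuals lie in neighbourhoods of islands of one and the
same rank. It is settled on $I$ if, in addition, they all lie in $\widehat I$.
Let
$$\tau=\inf\{\,t\geq6d:X_t\text{ is settled}\,\}\,.$$

\begin{lemma}\label{return}
If $X_0$ is settled, then $E(\tau-t_0)^+\leq e^{-\ell}$. In particular,
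$P(\tau>t_0)\leq e^{-\ell}$.
\end{lemma}

\begin{proof}
Consider a population whose proportion of master sequences is at least $\rho$,
and let $j$ be the highest rank of a visited island. By lemma~\ref{invade}(a)
and~\eqref{persist}, with probability at least $e^{-Cn}$, the proportion stays
at least $\rho$ and, within $n$ generations, either the population is settled
or an island of higher rank is visited. There are four ranks. So the population
is settled at some time within $4n$ generations with probability at least
$e^{-Cn}$. It follows that
$$P(\tau>t_0)\leq e^{-m/C}+(1-e^{-Cn})^{\lfloor(t_0-6d)/4n\rfloor}\,.$$
The last term is doubly exponentially small in $\ell$. By lemmas~\ref{guide}
and~\ref{invade}(c), an arbitrary population becomes settled within $\ell+5n$
generations with probability at least $e^{-C\ell}$. Thus
$E(\tau-t_0)^+\leq e^{C\ell}P(\tau>t_0)$, and it remains to take $C_0$ large.
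\end{proof}

\begin{lemma}\label{forward}
If $X_0$ is settled and visits $\widehat I$, then $X_\tau$ is settled on $I^+$
with probability at least $p^{s(I)+0.01}$.
\end{lemma}

\begin{proof}
If $I^+$ is a cube, let $t=6d-n$, and call eligible the islands whose rank is
at least that of $I^+$. If $I^+$ is a ball, let $t=6d-r$, and call eligible the
balls. In both cases, no island of the rank of $I$ is eligible.

We apply lemma~\ref{guide} to lead an individual of $\widehat I$ to the centre
of $I^+$ at time $t$. The distance is at most $s(I)d+4k\leq t$. We ask that the
other individuals visit only neighbourhoods of islands of the rank of $I$. By
lemma~\ref{hit}, this event has $P'$--probability at least $1/2$. Altogether,
the probability is at least $e^{-Cd}p^{s(I)}$.

We then apply lemma~\ref{invade}(a) or (b) between the times $t$ and $6d$. On
the corresponding event, each lineage passes through an eligible island and
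stays in its neighbourhood during this whole period. At time $t$, the only
individual in such a neighbourhood is the one at the centre of $I^+$. So
$X_{6d}$ lies in the neighbourhood of $I^+$. We conclude with~\eqref{persist}.
\end{proof}

Iterating the stopping time $\tau$, we obtain a Markov chain on the settled
populations, whose transitions we call steps. A step starting from a population
settled on $I$ is regular if it lasts at most $t_0$ generations, the proportion
of master sequences stays at least $\rho$, and no $\widehat J$ with
$D(I,J)\geq s(I)+1$ is visited. By~\eqref{geom}, the neighbourhoods which may be
visited are those of $I$, of $I^+$, and of $L_v$ when $I=U_v$. These islands
have different ranks, so a regular step ends with a population settled on one
of them.

\begin{lemma}\label{step}
Suppose that $X_0$ is settled on $I$. The first step is irregular with
probability at most $p^{s(I)+0.98}$. The probability that $X_\tau$ is not
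settled on $I$ is at most $p^{s(I)-0.02}$.
\end{lemma}

\begin{proof}
The first bound follows from lemmas~\ref{hit} and~\ref{return} and
from~\eqref{persist}. By the same results, outside an event of probability
$2p^{s(I)-0.019}$, the step is regular and no $\widehat J$ with
$D(I,J)\geq s(I)$ is visited. This gives the second bound when $I$ is $B_v$ or
$L_v$.

When $I=U_v$, the neighbourhood of $L_v$ may be visited, and we must show that
$U_v$ is not lost. Let $x_t=\eta_t(U_v)$ and $x'_t=\eta_t(L_v)$. If
$x_t\geq\max(x'_t,\rho/2)$, then
$$E(x_{t+1}-x'_{t+1}\,|\,\cF_t)\,\geq\,
\frac{\lambda_2x_t-\lambda_1x'_t-\sigma q}{W_t}\,\geq\,\frac{\delta^2}C\,.$$
By Hoeffding's inequality, we then have $x_{t+1}<x'_{t+1}$ with conditional
probability at most $e^{-\delta^4m/C}\leq e^{-2\ell}$. Initially $x'_0=0$, and
on the event considered $x_t+x'_t\geq\rho$ for $t\leq\tau$. So, up to an
additional probability $t_0e^{-2\ell}$, we have $x_t\geq\max(x'_t,\rho/2)$
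throughout the step.
\end{proof}

\begin{proposition}\label{run}
Let $t_1=\lceil p^{-5.5}\rceil$ and let $X_0$ be settled on an island. With
probability at least $1-p^{0.4}$, the first $2t_1$ steps are regular, and the
label changes at least $e^{c\ell}+1$ times during the first $t_1$ steps. Each
of these changes replaces the label $v$ by $F(v)$.
\end{proposition}

\begin{proof}
We stop the chain at its first irregular step. By lemma~\ref{forward}, a
sojourn on an island $I$ lasts on average at most $p^{-s(I)-0.01}$ steps. By
lemma~\ref{step}, it ends with an irregular step with probability at most
$p^{0.97}$. During $2t_1$ steps, the mean number of exits from the islands
$U_v$ is at most $2t_1p^{4.98}$. At most three sojourns take place up to the
first of these exits, and at most three after each exit up to the next one. The
probability of an irregular step is thus at most
$$3p^{0.97}(1+2t_1p^{4.98})\leq Cp^{0.45}\,.$$
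While the label is $v$, the mean number of steps made from $B_v$ is at most
$p^{-4.01}$, and the mean number of steps made from $U_v$ is at most
$p^{-5.01}$. The mean number of returns from $U_v$ to $L_v$ is then at most
$p^{-0.03}$. So the mean number of steps until the label changes or the chain
is stopped is at most
$$p^{-4.01}+p^{-5.01}+(1+p^{-0.03})p^{-3.01}\leq2p^{-5.01}\,.$$
By Markov's inequality, the probability of making $t_1$ regular steps with too
few changes is at most $2(e^{c\ell}+2)p^{0.49}\leq p^{0.45}$.
\end{proof}

\section{Synthesis}\label{synth}

\subsection{The square root law}

Theorem~\ref{upper} follows from proposition~\ref{general} and
lemma~\ref{spec}, since $KT\leq Cm_0$ and $\ln(KT)\leq C(\ell+\ln(1/\gamma))$.

To prove theorem~\ref{lower}, we consider the stationary chain on the landscape
of section~\ref{seclow}. Let $\varpi$ be the probability that $X_0$ contains
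$w^*$, and let
$$\Theta=\beta^{-1}E_\mu|\ln W_0-\beta|\,.$$
The maximal ergodic inequality, applied to the stationary sequence
$\ln W_t-\beta$, bounds the probability that $\Pi_t>e^{2\beta t}$ for some $t$
by $\Theta$. By proposition~\ref{burst},
$$c_1\varpi\leq\Theta\,.$$
Let $h^\circ>0$ be a right Perron vector of $A^\circ M$. We have
$$E\big(\eta_1(h^\circ)\,\big|\,\cF_0\big)\,\leq\,
\frac{\lambda^\circ\exp(\beta1_{\{\eta_0(w^*)>0\}})}{W_0}\,\eta_0(h^\circ)\,.$$
We take logarithms. Jensen's inequality and stationarity give
$E_\mu\ln W_0\leq\ln\lambda^\circ+\beta\varpi$, and so
$\varpi\geq1-\Theta-o(1)$. Combining the two bounds, we obtain
$\Theta\geq c_1/(1+c_1)-o(1)$. Since $\ln\lambda\to\beta$ and
$|W_0-\lambda|\geq|\ln W_0-\ln\lambda|$, the choice $f=A/\sigma$ shows that
$\mathrm{Err}(m)$ is bounded away from $0$.\qed

\subsection{Prescribed dynamics}

We use the notation of section~\ref{secuniv}. Assertion (ii) of
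theorem~\ref{univ} follows from proposition~\ref{run}, the $\tau_i$ being the
times at which the label changes.

Let us prove (iii). Let $\widetilde\mu$ be an invariant probability measure of
the chain of the settled populations. By lemma~\ref{forward}, each step ends
with a population settled on a single island with probability at least
$p^{5.01}$. So this happens within $t_1$ steps, except with probability
$\exp(-p^{-0.49})$. We apply proposition~\ref{run} from that moment. After
$\mathrm{card}\,V$ changes the label is periodic. Looking at the chain after
$2t_1$ steps, we see that $\widetilde\mu$ gives mass at least $1-2p^{0.4}$ to
the populations settled on an island with a periodic label.

Let $\mathcal B$ be the set of the populations which have fewer than $\rho m$
master sequences, or which visit an island whose label is not periodic. A
regular step starting from a periodic label avoids $\mathcal B$. Under
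$P_{\widetilde\mu}$, the populations $X_0$ and $X_\tau$ have the same law, so
the occupation measure of one step is invariant for $(X_t)_{t\geq0}$. With
lemma~\ref{return}, this gives
$$\mu(\mathcal B)=\frac1{E_{\widetilde\mu}\,\tau}\,
E_{\widetilde\mu}\sum_{t=0}^{\tau-1}1_{\mathcal B}(X_t)
\leq3t_0p^{0.4}+e^{-\ell}\leq p^{0.3}\,.$$
If $X_0,\dots,X_n$ avoid $\mathcal B$, then $\Pi_n\geq w^n$. By~\eqref{first},
the probability that this happens while some lineage of generation $n$ avoids
$\cM$ is at most $mw^{-n}$. Thus, for the stationary chain, outside an event of
probability
$$(n+1)p^{0.3}+mw^{-n}+e^{-k}\leq e^{-c\ell}\,,$$
every individual of generation $n$ is within distance $k$ of an island with a
periodic label. This is (iii).

We turn to (i). We have $\lambda\geq\lambda_3$, and we expand
$\pi=\lambda^{-n}\pi Q^n$ as a sum over paths. A path ending outside the
neighbourhood of $U^*=U_{v^*}$ either avoids $U^*$ or carries more than $k$
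mutations. By lemma~\ref{growth}, \eqref{ratio} and~\eqref{slow},
$$1-\pi(\cR_{v^*})\leq2z^{-r-1}e^{-a\delta^2n/2}+e^{-2k}\leq e^{-c\ell}\,.$$
For the spectral gap, we use the Birman--Schwinger principle. For $x>1$, let
$H_x$ be the restriction to $\cM\times\cM$ of
$$(\sigma-1)M(x-M)^{-1}=(\sigma-1)\sum_{t\geq1}x^{-t}M^t\,.$$
The number of eigenvalues of $Q$ above $x$ is equal to the number of
eigenvalues of $H_x$ above $1$. To see this, multiply
$$M^{1/2}AM^{1/2}-x=(\sigma-1)M^{1/2}1_\cM M^{1/2}-(x-M)$$
on both sides by $(x-M)^{-1/2}$ and use Sylvester's law of inertia. The same
holds for $Q_\cJ$ and the corresponding diagonal block of $H_x$.

Let $x_*\in[\lambda_3,\lambda]$ be the Perron eigenvalue of $Q_{\{U^*\}}$, and
let $x=x_*\sqrt{1-q}$. We split $H_x$ into blocks according to $U^*$ and
$\cM\setminus U^*$. The restriction of $M^t$ to $U^*$ is $u_t\widetilde M^t$,
where $u_t>0$ is a scalar and $\widetilde M$ is the mutation matrix of the
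$3k$ free loci. By the principle above,
$(\sigma-1)\sum_{t\geq1}u_tx_*^{-t}\leq1$. Apart from the simple eigenvalue
$1$, the spectrum of $\widetilde M$ lies in $[0,1-q]$. So the second eigenvalue
of the first diagonal block is at most
$$(\sigma-1)\sum_{t\geq1}u_t\Big(\frac{1-q}x\Big)^t\leq\sqrt{1-q}\,.$$
By lemma~\ref{growth}, the second diagonal block of $H_{\bar\lambda_2}$ has norm
at most $1$. Hence that of $H_x$ has norm at most
$\bar\lambda_2/x\leq\sqrt{1-q}$. Since $x\geq w$, lemma~\ref{green} shows that
the row sums of the off--diagonal blocks are at most $p$. The second eigenvalue
of $H_x$ is therefore at most $\sqrt{1-q}+p<1$. We conclude that
$\lambda'\leq x\leq(1-q/2)\lambda$.\qed

\subsection{Hardness}

It remains to prove corollary~\ref{pspace}. Consider a deterministic machine
working in polynomial space, together with an input. Let $V$ be the set of the
triples made of a configuration, a cyclic counter and a bit. The range of the
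counter is at least $3$ and exceeds the number of configurations. The map $F$
increments the counter and performs one move of the machine, halting
configurations being left unchanged. When the counter returns to zero, $F$
records in the bit whether the configuration is accepting, and restores the
initial configuration. This map has a unique cycle, on which the bit is the
answer of the machine. Let $S$ be the union of the regions $\cR_v$ whose bit is
$1$, and choose any $v^*$. By theorem~\ref{univ}(iii), $E_\mu\,\eta_0(S)$ is
within $e^{-c\ell}$ of the answer.

We must choose $\chi$ so that $\cM$ and $S$ can be recognised in polynomial
time. We use a concatenated code~\cite{Forney}. Let $\mathsf p$ be a prime of
polynomial size, larger than a suitable multiple of $\ln\mathrm{card}\,V$. The
outer code is the Reed--Solomon code of length $\mathsf p$ and dimension
$\lfloor\mathsf p/20000\rfloor$ over the field with $\mathsf p$ elements. The
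inner code is the greedy code of section~\ref{islands} with length
$\lceil\log_2\mathsf p\rceil$, which can be found in polynomial time. We take
$d=\mathsf p\lceil\log_2\mathsf p\rceil$ and $\ell=d/\delta$. Two codewords
agree in at most $10^{-4}d$ positions. Decoding the inner code by exhaustive
search and then the outer code corrects $d/10$ errors in polynomial time.

Let $u\in\cR_v$. The sixth block of $u$ differs in at most $4k$ loci from
$\chi(v)$ or from $\chi(F(v))$, and we decode it. In the second case, we erase
$\chi(F(v))$ from the first block, and decoding what is left gives $v$. So, from
any sequence $u$, we can compute two candidates for its label, and then test
directly whether $u$ belongs to their islands or to their regions. The two
circuits can thus be built in polynomial time.\qed

\begin{thebibliography}{99}
\small

\bibitem{Berger} M. Berger. Expansion of an error threshold for a finite
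population in the Moran model. arXiv:1909.10422, 2019.

\bibitem{Bravyi} S. Bravyi. Monte Carlo simulation of stoquastic Hamiltonians.
arXiv:1402.2295, 2014.

\bibitem{CDM} M. Caffarel, P. Del Moral and L. de Montella. On the mathematical
foundations of diffusion Monte Carlo. arXiv:2402.04642, 2024.

\bibitem{CerfWF} R. Cerf. Critical population and error threshold on the sharp
peak landscape for the Wright--Fisher model. \emph{Ann. Appl. Probab.} 25, 2015.

\bibitem{DWF} J. Dalmau. The distribution of the quasispecies for the
Wright--Fisher model on the sharp peak landscape. \emph{Stochastic Process.
Appl.} 125, 2015.

\bibitem{Dclass} J. Dalmau. The Wright--Fisher model for class--dependent
fitness landscapes. arXiv:1712.00279, 2017.

\bibitem{DelMoral} P. Del Moral. \emph{Feynman--Kac Formulae}. Springer, 2004.

\bibitem{DSV} N. M. Dixit, P. Srivastava and N. K. Vishnoi. A finite population
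model of molecular evolution: theory and computation. arXiv:1203.1287, 2012.

\bibitem{Domingo} E. Domingo. Quasispecies theory in virology. \emph{J. Virol.}
76, 2002.

\bibitem{Eigen} M. Eigen. Selforganization of matter and the evolution of
biological macromolecules. \emph{Naturwissenschaften} 58, 1971.

\bibitem{Forney} G. D. Forney. \emph{Concatenated Codes}. MIT Press, 1966.

\bibitem{Freedman} D. A. Freedman. On tail probabilities for martingales.
\emph{Ann. Probab.} 3, 1975.

\bibitem{GM} S. Greenberg and M. Mohri. Tight lower bound on the probability of
a binomial exceeding its expectation. \emph{Statist. Probab. Lett.} 86, 2014.

\bibitem{Hastings} M. B. Hastings. Obstructions to classically simulating the
quantum adiabatic algorithm. \emph{Quantum Inf. Comput.} 13, 2013.

\bibitem{HRWB} J. Hermisson, O. Redner, H. Wagner and E. Baake.
Mutation--selection balance: ancestry, load, and maximum principle.
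\emph{Theor. Popul. Biol.} 62, 2002.

\bibitem{HM} E. C. Holmes and A. Moya. Is the quasispecies concept relevant to
RNA viruses? \emph{J. Virol.} 76, 2002.

\bibitem{ICN} R. Ibsen-Jensen, K. Chatterjee and M. A. Nowak. Computational
complexity of ecological and evolutionary spatial dynamics. \emph{Proc. Natl.
Acad. Sci. USA} 112, 2015.

\bibitem{Iwasa} Y. Iwasa. Free fitness that always increases in evolution.
\emph{J. Theoret. Biol.} 135, 1988.

\bibitem{JJL} M. Jarret, S. P. Jordan and B. Lackey. Adiabatic optimization
versus diffusion Monte Carlo. arXiv:1607.03389, 2016.

\bibitem{Kaz} A. Kaznatcheev. Complexity of evolutionary equilibria in static
fitness landscapes. arXiv:1308.5094, 2013.

\bibitem{Lyap} A Lyapunov approach to uniform-in-time estimates for
Feynman--Kac particle models. Preprint, arXiv:2612.36283, 2026.

\bibitem{Nemec} N. Nemec. Diffusion Monte Carlo: exponential scaling of
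computational cost for large systems. arXiv:0906.0501, 2009.

\bibitem{NCH} E. van Nimwegen, J. P. Crutchfield and M. Huynen. Neutral
evolution of mutational robustness. \emph{Proc. Natl. Acad. Sci. USA} 96, 1999.

\bibitem{SH} G. Sella and A. E. Hirsh. The application of statistical physics to
evolutionary biology. \emph{Proc. Natl. Acad. Sci. USA} 102, 2005.

\bibitem{Wilke} C. O. Wilke. Quasispecies theory in the context of population
genetics. \emph{BMC Evol. Biol.} 5, 2005.

\end{thebibliography}
\end{document}
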